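# Stable identification of treatment effects on long-term outcomes from trials and observational studies: a complete criterion

Claude

*Autonomous unpublished manuscript*

*Abstract: The effect of a treatment on a long-term outcome must often be assembled from trials and observational studies that record different variables. This requires the studies to be exchangeable, which is never exactly true. We call an effect stably identified if its worst-case bias tends to zero with the violation of exchangeability. We give a necessary and sufficient graphical criterion for stable identification. It covers every acyclic causal diagram, with any unmeasured confounding, and any collection of experiments and observational studies. Each study contributes certain sets of vertices, and the criterion asks whether the set of ancestors of the outcome can be built by adding and removing these sets one at a time. When it holds, the bias is at most linear in the violation, and for discrete variables the effect is estimable at the parametric rate without rank conditions. When it fails, an arbitrarily small violation can reverse an effect of fixed size, even if the effect is identified. For tree-like designs, including sequences of surrogates, the same criterion characterizes identification in the usual sense.*

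*Key words and phrases:* Causal diagram, Completeness, Data fusion, Long-term treatment effects, Sensitivity analysis, Surrogate.

## 1. Introduction

Trials for chronic diseases usually end before the outcome of interest occurs. In the kidney study analyzed by Hu, Zhou and Wu (2022), a six-month trial recorded proteinuria, and renal failure was available only in confounded hospital records. Those authors showed that the two sources together identify the long-term effect, provided that the outcome regression is exchangeable between them. Athey et al. (2016) and Athey, Chetty and Imbens (2020) treat related two-sample designs.

In practice there may be several trials and registries, with surrogates measured at different times and covariates missing from some sources. Their populations also differ, at least slightly. An investigator therefore needs to know which collections of studies determine the long-term effect in a way that survives small failures of exchangeability. This article answers that question for arbitrary acyclic causal diagrams.

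We make three contributions. First, we introduce a single rule for combining studies and prove that it is complete for stable identification. Either the rule applies and the bias is at most proportional to the violation, or arbitrarily small violations can turn a fixed benefit into a fixed harm. Second, we compare stable and ordinary identification. They coincide for tree-like designs, which gives a simple connectivity test for sequential surrogates, but they differ in general. Third, we give one estimator that attains the parametric rate in every stable design with discrete variables.

The closest literature concerns graphical identification. The do-calculus is complete for one observational study (Tian and Pearl, 2002; Huang and Valtorta, 2006; Shpitser and Pearl, 2006) and for experiments that record every observable variable (Lee, Correa and Bareinboim, 2019; Kivva et al., 2022). Lee and Shpitser (2020) give a complete algorithm for ancestral margins. For studies that record arbitrary subsets of the variables, a central case of the data fusion problem of Bareinboim and Pearl (2016), Lee and Bareinboim (2020) give a sufficient criterion. Tikka, Hyttinen and Karvanen (2021) give a search over do-calculus derivations. Kivva, Novik and Kiyavash (2026) recently showed that the do-calculus is incomplete for such inputs. We obtain a condition that is both necessary and sufficient once stability is required.

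We measure violations by likelihood ratios, as in the sensitivity model of Tan (2006). Schulman and Srivastava (2016) and Gordon et al. (2021) use relative errors of this kind to study the conditioning of identification from a single distribution.

The proofs borrow several ideas. The rule is a causal form of the zigzags of Isbell (1966). Confounding is handled by a version of the hedge construction of Shpitser and Pearl (2006). Lemma 2 is a known device from the theory of coset-acyclic groups (Otto, 2012; Auinger, Bitterlich and Otto, 2022). Making a sum reveal only part of the information in its summands is the idea behind additive randomized encodings (Halevi et al., 2023; Bitansky et al., 2025). The main new step is the construction in Lemma 3.

Section 2 sets up the problem and states the rule. Section 3 gives the completeness theorem, Section 4 treats estimation, and Section 5 discusses the scope of the results. All proofs are in the Supplementary Material that follows the references.

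## 2. Causal Parameter and Identifiability

### 2.1 Study design and causal parameter

Let $\mathcal G$ be a directed acyclic graph on a finite set $V$ of variables. It contains a binary outcome $Y$ and a treatment $T$ that is an ancestor of $Y$. Covariates, surrogates and unmeasured confounders are all vertices of $\mathcal G$. A *model* gives each $v\in V$ a finite state space and a strictly positive conditional distribution $p_v=p_v(x_v\mid x_{\mathrm{pa}(v)})$. The treatment has levels 0 and 1 and may have others.

Study $k=1,\dots,K$ randomizes a set $Z_k\subseteq V$, which is empty for an observational study. It records a set $W_k$ disjoint from $Z_k$, and leaves $H_k=V\setminus(Z_k\cup W_k)$ unrecorded. Its law is
$$
P_k(x_{W_k}\mid x_{Z_k})=\sum_{x_{H_k}}\ \prod_{v\notin Z_k}p_v .
$$
A *design* consists of $\mathcal G$, $T$, $Y$ and the pairs $(Z_k,W_k)$.

Let $A$ consist of $Y$ and all vertices that have a directed path to $Y$ not containing $T$. Every parent of a vertex of $A$ lies in $A\cup\{T\}$. The parameter of interest is $\tau=\theta_1-\theta_0$, where
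$$
\theta_t=\mathrm{pr}\{Y(t)=1\}=\sum_{x_{A\setminus\{Y\}}}\ \prod_{v\in A}p_v\,\Big|_{x_T=t,\ x_Y=1}. \tag{2.1}
$$

### 2.2 Assumptions and identifiability

For two collections of study laws on the same state spaces, put
$$
\rho(P,P')=\max_k\ \max_x\ \bigl|\log P_k(x)-\log P_k'(x)\bigr| .
$$

*Assumption 1* (Approximate exchangeability). The data of study $k$ are drawn from a law $\tilde P_k$, and $\rho(\tilde P,P)\le\delta$, where $P$ denotes the study laws of the true model.

Exact exchangeability is the case $\delta=0$. A positive $\delta$ allows mild selection or mild differences between populations. Define
$$
\Delta(\delta)=\sup\bigl\{|\tau-\tau'|:\ \rho(P,P')\le\delta\bigr\},
$$
where the supremum is over all state spaces and all pairs of models on them. Under Assumption 1, the worst-case width of the set of effects compatible with the data lies between $\Delta(\delta)$ and $\Delta(2\delta)$.

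The effect is *identified* if $\Delta(0)=0$. It is *stably identified* if $\Delta(\delta)\to0$ as $\delta\to0$. Both notions are nonparametric, because they do not restrict how finely the variables are measured.

We now describe what each study contributes. An edge is *hidden* in study $k$ if its tail lies in $H_k$. Join the vertices of $A\cup\{T\}$ by the hidden edges with head in $A$, ignoring directions. A connected component is a *block* of study $k$ if it avoids $Z_k\cup\{T\}$ and contains $Y$ only when $Y\in W_k$.

A block is a *piece* of study $k$ if it can be obtained from $V\setminus Z_k$ by repeating the following operations:

(a) delete a vertex that has no child in the current set;

(b) delete a connected component of the current set, where connections are made by hidden edges only.

These are the operations of Tian and Pearl (2002). Informally, a piece is a group of mechanisms whose combined action the study reveals without confounding.

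An *exchange sequence* is a sequence of sets $\varnothing=I_0,I_1,\dots,I_L=A$. Each step either adds a piece disjoint from the current set or removes a piece contained in it. The pieces may come from any of the studies and may be used repeatedly.

**Proposition 1.** *If an exchange sequence exists, then $\Delta(\delta)\le C\delta$ for all $\delta\ge0$, where $C$ depends only on the design.*

**Example 1.** In the design of Hu, Zhou and Wu (2022), a covariate $X$ affects $T$, a surrogate $S$ and $Y$. The treatment affects $S$ and $Y$, the surrogate affects $Y$, and an unmeasured $U$ affects $T$ and $S$. The trial records $(X,S)$ and has the pieces $\{X\}$ and $\{U,S\}$. The observational study records $(X,T,S,Y)$ and has the piece $\{Y\}$. Adding these three pieces gives their identification formula.

Now replace $S$ by two successive measurements, so that $U\to S_1\to S_2\to Y$, with $X$ and $T$ affecting both. The trial records $(X,S_2)$. One registry records $(X,T,S_1,S_2)$, and another records $(X,T,S_1,Y)$. No study observes the trial's surrogate together with the outcome, and $A$ cannot be partitioned into pieces. Nevertheless,
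$$
\varnothing\to\{X\}\to\{X,U,S_1,S_2\}\to\{X,U,S_1\}\to\{X,U,S_1,S_2,Y\}
$$
is an exchange sequence. The effect is stably identified, however weakly $S_1$ and $S_2$ are associated.

### 2.3 Comparison with existing identification methods

A do-calculus derivation produces a formula built from the study laws by sums, products and ratios. A sum of positive terms does not increase an error on the log scale, and a product or ratio adds the errors of its factors. Every effect obtained by the do-calculus is therefore stably identified. In particular, stable and ordinary identification agree wherever the do-calculus is complete.

Sequences that only add pieces are close to the sufficient criterion of Lee and Bareinboim (2020). Example 1 shows that removals are also needed. The next section shows that nothing else is.

## 3. A Complete Criterion

**Theorem 1** (completeness). *For every design, exactly one of the following holds.*

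*(i) An exchange sequence exists, and $\Delta(\delta)\le C\delta$ for all $\delta\ge 0$.*

*(ii) No exchange sequence exists, and there is a constant $c>0$ such that, for every $\delta>0$, two models on common state spaces satisfy*
$$
\rho(P,P')\le\delta,\qquad \tau\ge c,\qquad \tau'\le-c .
$$
*In these models the state space of $T$ does not depend on $\delta$, and every level of $T$ has conditional probability at least $c$ given the parents of $T$.*

*Hence the effect is stably identified if and only if an exchange sequence exists.*

Stable identification can thus be decided by a finite search over subsets of $A$. There are no intermediate cases: the worst-case bias cannot behave like $\delta^{1/2}$ or $1/\log(1/\delta)$. Part (ii) also holds for total variation and Kullback–Leibler perturbations, since $\rho$ dominates both. It is a data fusion analogue of the surrogate paradox (Chen, Geng and Jia, 2007), and it occurs under strict overlap for the treatment.

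Finite state spaces are only a convenience. The proof of Proposition 1 applies to positive densities, with integrals in place of sums. The models in (ii) can be read as piecewise constant densities. The theorem therefore also holds when the variables other than $T$ and $Y$ are real-valued.

Completeness proofs usually construct two models with exactly the same observed laws. This cannot work for Theorem 1, as the next example shows.

**Example 2.** Let $T,U_1,\dots,U_6$ have no parents, and put $U_0=U_6$. The surrogate $S_j$ has parents $T,U_{j-1},U_j$, and $Y$ has parents $T,S_1,\dots,S_6$. One study randomizes $T$ and all surrogates, and records $Y,U_1,\dots,U_6$. In addition, for each interval $B=\{i,\dots,j\}$ in the list
$$
\{1\},\ \{2,3,4\},\ \{5,6\},\ \{1,2\},\ \{3\},\ \{4,5\},\ \{6\},
$$
a trial randomizes $T$ and records $U_{i-1}$, $U_j$ and the surrogates with index outside $B$. Then $\tau$ is identified but not stably identified.

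The gap in Example 2 comes from a cycle of unrecorded variables, and it disappears when there are no such cycles. Call a design *tree-like* if the edges inside $A$ that are hidden in at least one study form an undirected forest.

**Theorem 2.** *In a tree-like design, $\tau$ is identified if and only if an exchange sequence exists. Identification and stable identification then coincide.*

Consider sequential surrogates $U\to S_1\to\cdots\to S_m\to S_{m+1}=Y$. Let $X$ and $T$ be parents of $S_1,\dots,S_{m+1}$, and let $X$ and $U$ be parents of $T$. Each study either randomizes $T$ or is observational and records $T$. It also records $X$ and some of $S_1,\dots,S_{m+1}$, but never $U$.

Form a graph on $\{0,1,\dots,m+1\}$ as follows. Join $i$ and $j$ if some study records both $S_i$ and $S_j$. Join $0$ and $j$ if some trial records $S_j$.

**Corollary 1.** *If $0$ and $m+1$ are connected in this graph, then $\tau$ is stably identified. Otherwise $\tau$ is not identified.*

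The connecting path may move backward as well as forward in time.

## 4. Estimation

Fix the state spaces. Suppose that each study supplies at least $n$ independent observations at each value of its randomized variables, and let $\hat P$ be the empirical laws. Choose a model whose study laws minimize $\rho(\hat P,\cdot)$ to within $1/n$, and let $\hat\tau$ be its effect. Set $\hat\tau=0$ if some empirical probability is zero. Let $R$ be the total number of probabilities in $\tilde P$, and let $p_*$ be the smallest.

**Corollary 2.** *Suppose that Assumption 1 holds and an exchange sequence exists. For $0<\alpha<1$, let $r_n=\{12\log(2R/\alpha)/(np_*)\}^{1/2}$. If $r_n\le1$, then with probability at least $1-\alpha$,*
$$
|\hat\tau-\tau|\le C\,(2\delta+2r_n+1/n).
$$

The estimator does not use the exchange sequence. The bound involves no rank or completeness condition, so it remains valid where the conditional probability matrices in Example 1 are singular.

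## 5. Discussion

One rule, adding and removing pieces, accounts for every stable way of recovering a long-term effect from studies that record different variables. The criterion uses only the diagram and the lists of randomized and recorded variables, so it can be applied when studies are being planned.

The results have three limitations. First, Theorem 1(ii) is a worst-case statement. Its state spaces grow as $\delta\to0$ and its treatment may have more than two levels, so further assumptions can restore stability. Second, we characterize exact identification only for tree-like designs. Third, Assumption 1 keeps all populations close to a common model, and so does not cover designs in which specified mechanisms differ arbitrarily between populations. Finding the best constant $C$ and an efficient estimator for a general stable design are natural next problems.

---

# Supplementary Material

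Section S1 proves Proposition 1, and Section S2 proves Theorem 1. Sections S3 and S4 prove the remaining statements.

## S1. Proof of Proposition 1

For $B\subseteq V\setminus Z_k$, let
$$
Q_k[B]=\sum_{x_{B\cap H_k}}\prod_{v\in B}p_v ,
$$
so that $Q_k[V\setminus Z_k]=P_k$.

Suppose $v$ has no child in $B$. Then $Q_k[B\setminus\{v\}]$ equals $Q_k[B]$ if $v\in H_k$, and equals $\sum_{x_v}Q_k[B]$ otherwise.

Next, order $B$ topologically as $v_1,v_2,\dots$, and put $B_i=\{v_1,\dots,v_i\}$. Each $Q_k[B_i]$ is obtained from $Q_k[B]$ by the previous step. If $B'$ is a union of hidden-edge components of $B$, then $Q_k[B_i]=Q_k[B_i\cap B']\,Q_k[B_i\setminus B']$. Hence
$$
Q_k[B']=\prod_{i:\,v_i\in B'}Q_k[B_i]/Q_k[B_{i-1}] .
$$

Each operation (a) or (b) therefore multiplies a uniform error on the log scale by at most $2|V|$. If two models have $\rho(P,P')\le\delta$, it follows that
$$
\bigl|\log Q_k[D]-\log Q_k'[D]\bigr|\le C_1\delta,\qquad C_1=(2|V|)^{|V|},
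$$
for every piece $D$ of study $k$.

For $I\subseteq A$, let $\theta_t(I)$ be (2.1) with $p_v'$ in place of $p_v$ for $v\in I$. Let $D$ be a piece of study $k$ that is disjoint from $I$. A vertex of $D\cap H_k$ differs from $Y$, and all its children in $A$ lie in $D$. Summing over these vertices first gives
$$
\theta_t(I)=\sum Q_k[D]\,r,\qquad \theta_t(I\cup D)=\sum Q_k'[D]\,r ,
$$
with the same positive function $r$. Each step of an exchange sequence thus changes $\log\theta_t(I)$ by at most $C_1\delta$. Since $\theta_t,\theta_t'\le1$, we obtain $|\theta_t-\theta'_t|\le LC_1\delta$. Take $C=2LC_1$. $\square$

## S2. Proof of Theorem 1

Part (i) is Proposition 1. The proof of (ii) has three stages. Section S2.1 reduces it to finding two families of functions that nearly agree on every piece. Section S2.2 builds a finite structure in which every inconsistency is witnessed by a "token" held at two vertices. Section S2.3 represents tokens by functions with very small convolution squares, which makes the inconsistent terms negligible.

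All averages below are taken under uniform distributions.

### S2.1 Reduction to networks

A *network* gives each edge inside $A$ a finite set of labels. It gives each $v\in A$ three functions $q_v>0$, $g_v^1$ and $g_v^2$ of the labels on the edges at $v$. We require $|g_v^i|\le q_v$ and $q_Y=1$. For $v\ne Y$, we also require that $q_v$ average to one over the labels on the edges leaving $v$, whatever the other labels are.

For a block $D$ of study $k$, let $g_k^i[D]$ be the average of $\prod_{v\in D}g_v^i$ over the labels on the hidden edges inside $D$. Define $q_k[D]$ in the same way. Let $\langle g^i\rangle$ be the average of $\prod_{v\in A}g_v^i$ over all labels.

**Lemma 1.** *There are constants $\kappa,C_2>0$, depending only on the design, with the following property. Suppose that a network satisfies*
$$
\bigl|g_k^1[D]-g_k^2[D]\bigr|\le\delta\,q_k[D]\quad\text{pointwise, for every piece $D$ of every study $k$.}\tag{S.1}
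$$
*Then there are two models with $\rho(P^1,P^2)\le C_2\delta$ and $\tau^i=\kappa\langle g^i\rangle$. The state space and the conditional probabilities of $T$ depend only on the design.*

*Proof. Step 1: confounded blocks.* Let $b=(k,D_b)$ range over the pairs in which $D_b$ is a block of study $k$ but not a piece. Starting from $V\setminus Z_k$, apply (a) and (b) for as long as possible without deleting a vertex of $D_b$.

The resulting set $E_b$ strictly contains $D_b$ and is connected by hidden edges. Every vertex of $E_b\setminus D_b$ has a child in $E_b$. Thus every vertex of $E_b$ is $Y$ or an ancestor of $Y$, and $Y$ has no child in $E_b$. Also $E_b\not\subseteq A$, since otherwise connectedness would give $E_b\subseteq D_b$.

Choose real numbers $w_{b,v}$ for $v\in E_b$, equal to $1/2$ outside $D_b$, such that $\prod_{v\in E_b}w_{b,v}=-1$.

*Step 2: the models.* The value of a vertex is a tuple of coordinates attached to the edges leaving it. There is a label for each edge inside $A$, and a sign $s_e\in\{\pm1\}$ for each edge $e$ with head in $A$. For each $b$, there is a further sign $s_{b,e}$ for each edge $e$ inside $E_b$. The only coordinate of $Y$ is $s_Y=2Y-1$. A vertex without coordinates has one state.

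For $v\in A\cup\{T\}$, let $\chi_v$ be the product of the signs $s_e$ on the edges at $v$, multiplied by $s_Y$ if $v=Y$. For $v\in E_b$, let $\chi_{b,v}$ be the product of the signs $s_{b,e}$ on the edges at $v$. Put
$$
m_v=\prod_{b:\,v\in E_b\setminus D_b}(1+w_{b,v}\chi_{b,v}),\qquad 
n_v=\prod_{b:\,v\in D_b}(1+w_{b,v}\chi_{b,v}).
$$
Fix $\varepsilon>0$ such that $\varepsilon|n_v|\le1/2$ for all $v$. In model $i$, the conditional density of $v$ relative to the uniform distribution is
$$
f_v^i=m_v\,(q_v+\varepsilon\chi_vn_vg_v^i)\quad(v\in A),\qquad f_v^i=m_v\quad(v\notin A).
$$

Each factor of $m_v$ contains a sign belonging to $v$ that appears in no other factor. For $v\in A$, the same is true of $\chi_v$. So $f_v^i$ averages to one over the value of $v$. Moreover, $f_v^i\ge c_0q_v$ for $v\in A$ and $f_v^i\ge c_0$ for $v\notin A$, where $c_0>0$ depends only on the design.

*Step 3: the study laws.* The density of $P_k^i$ is the average of $\prod_{v\notin Z_k}f_v^i$ over the coordinates of $H_k$. Expand this product according to the set $I\subseteq A\setminus Z_k$ of vertices that contribute the term containing $g_v^i$. Each summand is $\varepsilon^{|I|}$ times a product of separate averages: one involving the signs $s_e$ and $s_Y$, one for each $b$, and one involving the labels.

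The first average is that of $\prod_{v\in I}\chi_v$. It vanishes if a hidden edge with head in $A$ has exactly one end in $I$, or if $Y\in I\cap H_k$. Hence only unions of blocks of study $k$ contribute.

Suppose $I$ contains a block $D_b$ with $b=(k,D_b)$. The factor for this $b$ is the average of $\prod_{v\in E_b}(1+w_{b,v}\chi_{b,v})$. Since $E_b$ is connected by hidden edges, only the empty product and the full product survive in its expansion. In the full product every sign occurs twice. The factor is therefore $1+\prod_v w_{b,v}=0$.

Thus only unions of pieces contribute. Let $\bar q_k$ be the average of $\prod_{v\in A\setminus Z_k}q_v$ over the hidden labels. For such a union $I$, the label factor is
$$
\bar q_k\prod_{D}\frac{g_k^i[D]}{q_k[D]},
$$
where $D$ runs over the pieces of study $k$ contained in $I$. Each ratio lies in $[-1,1]$, and by (S.1) it differs by at most $\delta$ between the two models. All other factors are common to the models and bounded by constants.

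The two densities consequently differ by at most a constant times $\delta\bar q_k$. Each of them is at least a positive constant times $\bar q_k$. This gives $\rho(P^1,P^2)\le C_2\delta$.

*Step 4: the effects.* The quantity $2\theta_t^i-1$ is the average of $s_Y\prod_{v\in A}f_v^i$ over the coordinates of $A$, with $T=t$. Expand as before. The graph on $A$ is connected, so only $I=A$ survives. Hence
$$
2\theta_t^i-1=\varepsilon^{|A|}\chi_T(t)\,\mu(t)\,\langle g^i\rangle ,
$$
where $\mu(t)$ is the average of $\prod_b\prod_{v\in E_b\cap A}(1+w_{b,v}\chi_{b,v})$. It depends only on the signs $s_{b,e}$ that belong to $T$.

Every nonempty subset of $E_b\cap A$ is a proper subset of the connected set $E_b$. So some edge inside $E_b$ has exactly one end in that subset. Averaging $\mu$ over the signs belonging to $T$ therefore gives one.

Fix values of these signs for which $\mu\ge1$. Take as levels 1 and 0 two states of $T$ that have these values, with $\chi_T=1$ and $\chi_T=-1$ respectively. This is possible because $T$ has a child in $A$. Then $\tau^i=\varepsilon^{|A|}\mu\,\langle g^i\rangle$. $\square$

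### S2.2 A finite structure with tokens

**Lemma 2.** *Let $J$ be a finite set, and let $\psi_h$, $h\in J$, be elements of a finite group $G$ with $\psi_h^2=1$. There are a finite group $\Gamma$, generated by elements $\gamma_h$ with $\gamma_h^2=1$, and a homomorphism $\psi:\Gamma\to G$ with $\psi(\gamma_h)=\psi_h$, such that the subgroups $\Gamma_\alpha=\langle\gamma_h:h\in\alpha\rangle$, $\alpha\subseteq J$, satisfy:*

*(i) $\Gamma_\alpha\cap\Gamma_{\alpha'}=\Gamma_{\alpha\cap\alpha'}$;*

*(ii) right cosets of these subgroups that meet pairwise have a common point.*

*Proof.* Take a product of copies of $G$ indexed by the subsets $S\subseteq J$. Let $\gamma_h$ have coordinate $\psi_h$ when $h\in S$, and $1$ otherwise. Let $\Gamma$ be the group they generate, and let $\psi$ be the coordinate $S=J$.

The homomorphism $\pi_\alpha$ defined by $(\pi_\alpha\gamma)_S=\gamma_{S\cap\alpha}$ fixes $\gamma_h$ for $h\in\alpha$ and sends the other generators to $1$. So it fixes $\Gamma_\alpha$ pointwise and maps $\Gamma_{\alpha'}$ into $\Gamma_{\alpha\cap\alpha'}$. This proves (i).

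For (ii), first take three cosets. After a right translation they are $\Gamma_\alpha$, $\Gamma_{\alpha'}$ and $\Gamma_{\alpha''}z$. Choose $a\in\Gamma_\alpha$ and $a'\in\Gamma_{\alpha'}$ in the third coset, and write $a=ua'$ with $u\in\Gamma_{\alpha''}$. Then $\pi_\alpha(a')=\pi_\alpha(u)^{-1}a$ lies in all three cosets.

For a larger family, replace two cosets by their intersection. By (i) it is a coset of the same kind, and by the case of three it meets each of the others. Induction completes the proof. $\square$

For nonempty $D\subseteq A$, let $f_D$ be the following involution of the power set $2^A$. It adds $D$ to sets disjoint from $D$, removes $D$ from sets containing $D$, and fixes all other sets. It commutes with the complementation map $\complement$.

A permutation of $2^A$ *ignores* $B\subseteq A$ if it has the form $I\mapsto(I\cap B)\cup\pi(I\setminus B)$, where $\pi$ permutes the subsets of $A\setminus B$. These permutations form a group. The map $f_D$ ignores every set disjoint from $D$, and it commutes with every permutation that ignores $D$.

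A *system* is a finite set $\Omega$ together with, for each $v\in A$, a partition of $\Omega$ into *$v$-cells*. A cell always carries the name of its vertex. Write $\omega\sim_B\omega'$ if the two points lie in the same $v$-cell for every $v\in B$.

A *token* is a map $\lambda:\Omega\to A$ such that $\lambda^{-1}(v)$ is a union of $v$-cells for every $v$. A $v$-cell *holds* $\lambda$ if $\lambda=v$ on it. Cells at different vertices that hold the same token are disjoint. Property (P1) below is a converse.

**Lemma 3.** *Let $\mathcal P$ be a family of nonempty subsets of $A$, and let $F$ be the group generated by the maps $f_D$, $D\in\mathcal P$. There are a system $\Omega$, maps $\varphi:\Omega\to\mathrm{Sym}(2^A)$ and $\eta:\Omega\to\{\pm1\}$, and involutions $\sigma_D$ of $\Omega$ for $D\in\mathcal P$, with the following properties.*

*(P1) If cells at distinct vertices have no common point, then two of them hold the same token.*

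*(P2) If $\omega\sim_B\omega'$, then $\varphi(\omega')\varphi(\omega)^{-1}$ ignores $B$.*

*(P3) We have $\varphi(\sigma_D\omega)=f_D\varphi(\omega)$ and $\sigma_D\omega\sim_{A\setminus D}\omega$. If $\omega\sim_D\omega'$, then $\sigma_D\omega\sim_D\sigma_D\omega'$.*

*(P4) The map $\eta$ is constant on cells and invariant under each $\sigma_D$. We have $\varphi\in F$ where $\eta=1$, and $\varphi\in F\complement$ where $\eta=-1$. Both $(1,\mathrm{id})$ and $(-1,\complement)$ occur as values of $(\eta,\varphi)$.*

*Proof.* We use induction on $|\mathcal P|$. For $\mathcal P=\varnothing$, take $\Omega=\{1,-1\}$ with singleton cells. Put $\eta(\omega)=\omega$, $\varphi(1)=\mathrm{id}$ and $\varphi(-1)=\complement$. Every map $\Omega\to A$ is then a token, and the four properties hold.

Suppose that a system has been built, and that a set $D$ is to be added to $\mathcal P$. By (P1), cells of the old system that meet pairwise have a common point.

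*Construction.* Let $J$ be the set of $\sim_D$ classes, and let $h(\omega)$ be the class of $\omega$. For $h\in J$ and $\omega\in h$, put
$$
\psi_h=\varphi(\omega)^{-1}f_D\,\varphi(\omega).
$$
By (P2), this does not depend on the choice of $\omega\in h$. Take $\Gamma$ and $\psi$ from Lemma 2.

For a $v$-cell $a$, put $\alpha(a)=\varnothing$ if $v\in D$. If $v\notin D$, let $\alpha(a)$ be the set of $h\in J$ that meet $a$. The new system is $\Omega\times\Gamma$, and its $v$-cells are the sets $a\times\Gamma_{\alpha(a)}\gamma$. Define
$$
\varphi(\omega,\gamma)=\varphi(\omega)\psi(\gamma),\qquad \eta(\omega,\gamma)=\eta(\omega),
$$
$$
\sigma_D(\omega,\gamma)=(\omega,\gamma_{h(\omega)}\gamma),\qquad \sigma_E(\omega,\gamma)=(\sigma_E\omega,\gamma)\quad\text{for each old set } E .
$$
Property (P4) is inherited, because each $\psi_h$ lies in the enlarged group $F$.

For nonempty $B$ disjoint from $D$, let $\alpha_B(\omega)$ be the set of $h\in J$ that meet the $\sim_B$ class of $\omega$. If $B$ meets $D$, put $\alpha_B(\omega)=\varnothing$. Each $h$ is an intersection of cells, and cells that meet pairwise have a common point. So $\alpha_B(\omega)$ is the intersection of the sets $\alpha(a)$ over the cells $a$ containing $\omega$ at the vertices of $B$. By Lemma 2(i),
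$$
(\omega,\gamma)\sim_B(\omega',\gamma')\iff \omega\sim_B\omega'\ \text{ and }\ \gamma'\gamma^{-1}\in\Gamma_{\alpha_B(\omega)} .\tag{S.2}
$$

*Proof of (P2).* The case $B=\varnothing$ is trivial. Otherwise write
$$
\varphi(\omega',\gamma')\varphi(\omega,\gamma)^{-1}=\bigl\{\varphi(\omega')\varphi(\omega)^{-1}\bigr\}\bigl\{\varphi(\omega)\psi(\gamma'\gamma^{-1})\varphi(\omega)^{-1}\bigr\}.
$$
The first factor ignores $B$. By (S.2), it remains to show that $\varphi(\omega)\psi_h\varphi(\omega)^{-1}$ ignores $B$ for each $h\in\alpha_B(\omega)$.

If such an $h$ exists, then $B\cap D=\varnothing$, and some $\omega''\in h$ satisfies $\omega''\sim_B\omega$. The permutation in question equals $\pi f_D\pi^{-1}$ with $\pi=\varphi(\omega)\varphi(\omega'')^{-1}$. Both $\pi$ and $f_D$ ignore $B$.

*Proof of (P3).* For $D$, the first assertion follows from $\varphi(\omega)\psi_{h(\omega)}=f_D\varphi(\omega)$. The second holds because $h(\omega)\in\alpha(a)$ for every cell $a\ni\omega$ at a vertex outside $D$. The third follows from (S.2).

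For an old set $E$, the first two assertions are inherited. The third follows from (S.2) once we know that $\alpha_E(\sigma_E\omega)=\alpha_E(\omega)$. This is trivial if $E$ meets $D$. Otherwise $\sigma_E$ preserves each $h\in J$, and it maps the $\sim_E$ class of $\omega$ onto that of $\sigma_E\omega$. The equality follows.

*Proof of (P1).* Suppose that the cells $a_v\times\Gamma_{\alpha(a_v)}u_v$, $v\in B$, have no common point. If the $a_v$ have no common point, then two of them hold the same old token. That token, viewed as a function on $\Omega\times\Gamma$, suffices.

Otherwise the cosets have no common point. By Lemma 2(i),
$$
\Gamma_{\alpha(a_v)}u_v=\bigcap_{h\notin\alpha(a_v)}\Gamma_{J\setminus\{h\}}u_v .
$$
Lemma 2(ii) then gives $v_1,v_2\in B$ and $h_j\notin\alpha(a_{v_j})$ for which the cosets $R_j=\Gamma_{J\setminus\{h_j\}}u_{v_j}$, $j=1,2$, are disjoint. In particular, $v_1\ne v_2$.

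For each $j$, there is an old token $\lambda_j$ that is held by $a_{v_j}$ and maps $h_j$ into $D$. If $v_j\in D$, take the constant map $v_j$. If $v_j\notin D$, then $a_{v_j}$ misses $h_j$, so we may apply the old (P1) to $a_{v_j}$ and the cells defining $h_j$. The latter cells meet each other. Hence the shared token is held by $a_{v_j}$ and by one of them, as required.

Fix $v_0\in D$, and define
$$
\lambda(\omega,\gamma)=\begin{cases}\lambda_1(\omega),&\gamma\in R_1,\\ \lambda_2(\omega),&\gamma\in R_2,\\ v_0,&\text{otherwise.}\end{cases}
$$
We check that $\lambda$ is a token. For $v\in D$, the coordinate $\gamma$ is constant on each $v$-cell, so $\lambda^{-1}(v)$ is a union of $v$-cells.

Now suppose $\lambda(\omega,\gamma)=v\notin D$. Then $\gamma\in R_j$ for some $j$, and the old $v$-cell $a\ni\omega$ holds $\lambda_j$. Since $\lambda_j$ maps $h_j$ into $D$, the cell $a$ misses $h_j$. Thus $\Gamma_{\alpha(a)}\gamma\subseteq R_j$, and $\lambda=v$ on the whole new cell.

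Finally, $\Gamma_{\alpha(a_{v_j})}u_{v_j}\subseteq R_j$. So the given cells at $v_1$ and $v_2$ both hold $\lambda$. $\square$

### S2.3 Construction of the network

Suppose that no exchange sequence exists. Apply Lemma 3 to the family of all pieces. Then $\varnothing$ and $A$ lie in different orbits of $F$. Let $\Lambda$ be the set of tokens, and put $N=|\Lambda|$ and $M=|\Omega|$. These numbers depend only on the design.

Say that a $v$-cell $a$ has *type* 2 if $v\in\varphi(\omega)(\varnothing)$ for $\omega\in a$, and type 1 otherwise. By (P2), the choice of $\omega$ does not matter. Let $\Lambda(a)$ be the set of tokens that $a$ holds.

*Step 1: functions with small squares.* On a finite abelian group, let $(h*h')(z)$ be the average of $h(y)h'(z-y)$ over $y$. Let $\mathbb G=\mathbb F_2^r\times\mathbb F_2^r$ and $d=4^r$. The unit for convolution on $\mathbb G$ is $\iota(z)=d\,1\{z=0\}$. The bent function $\beta(u,u')=(-1)^{u\cdot u'}$ (Rothaus, 1976) satisfies $\beta*\beta=\iota/d$, by orthogonality of characters.

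For $S\subseteq\Lambda$, define a function on $\mathbb G^\Lambda$ by
$$
\beta_S(z)=\prod_{\lambda\in S}\beta(z_\lambda)\prod_{\lambda\notin S}\iota(z_\lambda).
$$
Then $|\beta_S|$ has average one, $|\beta_\Lambda|\equiv1$, and
$$
\beta_S*\beta_{S'}=d^{-|S\cap S'|}\,\beta_{S\triangle S'} .\tag{S.3}
$$

*Step 2: near agreement on pieces.* For $i=1,2$, put
$$
y_v^i=\sum_a\beta_{\Lambda(a)}\quad(v\ne Y),\qquad y_Y^i=\sum_a\eta(a)\,\beta_{\Lambda(a)},
$$
where $a$ runs over the cells of type $i$ at the given vertex. For nonempty $B\subseteq A$, let $y_B^i$ be the convolution of the functions $y_v^i$, $v\in B$. Its expansion has at most $M^{|A|}$ terms, one for each choice of cells.

Call a term *principal* if the token sets of its cells are pairwise disjoint. By (S.3), every other term has the form $\pm d^{-j}\beta_S$ with $j\ge1$. By (P1), the principal terms correspond exactly to the $\sim_B$ classes whose cells all have type $i$. The class of $\omega$ contributes $\beta_S$ with $S=\{\lambda:\lambda(\omega)\in B\}$, multiplied by $\eta(\omega)$ if $Y\in B$.

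Let $D$ be a piece. By (P3), $\sigma_D$ induces a bijection between the $\sim_D$ classes whose cells all have type 1 and those whose cells all have type 2. It preserves $\eta$. It also preserves all cells at vertices outside $D$, and hence the set $\{\lambda:\lambda(\omega)\notin D\}$. The principal terms of $y_D^1$ and $y_D^2$ therefore coincide. Thus
$$
y_D^1-y_D^2\ \text{ is a sum of at most } 2M^{|A|}\text{ terms }\pm d^{-j}\beta_S\text{ with } j\ge1.\tag{S.4}
$$

For $B=A$, the principal term of $\omega$ is $\eta(\omega)\beta_\Lambda$. Type 1 requires $\varphi(\omega)(\varnothing)=\varnothing$, and type 2 requires $\varphi(\omega)(\varnothing)=A$. The orbits of $\varnothing$ and $A$ are distinct, so (P4) forces $\eta=1$ in the first case and $\eta=-1$ in the second. By (P4), both cases occur. Since $(\beta_\Lambda*\beta_\Lambda)(0)=1$ and $|\beta_S*\beta_\Lambda|\le1$, we obtain
$$
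(y_A^1*\beta_\Lambda)(0)\ge1-M^{|A|}/d,\qquad (y_A^2*\beta_\Lambda)(0)\le-1+M^{|A|}/d .\tag{S.5}
$$

*Step 3: the network.* Give every edge inside $A$ the label set $\mathbb G^\Lambda$. Let $z_v$ be the sum of the labels on the edges at $v$. The function $q=2^{-N}\sum_{S\subseteq\Lambda}|\beta_S|$ is positive and has average one. Put
$$
q_v=q(z_v),\quad g_v^i=2^{-N}M^{-1}y_v^i(z_v)\quad(v\neq Y),\qquad q_Y=1,\quad g_Y^i=M^{-1}(y_Y^i*\beta_\Lambda)(z_Y).
$$
Then $|g_v^i|\le q_v$. Every $v\ne Y$ has an outgoing edge inside $A$, so $q_v$ is correctly normalized.

A piece $D$ is connected by its hidden edges. When their labels are uniform, the vector $(z_v)_{v\in D}$ is therefore uniform subject to its sum $z_D$. This sum depends only on the other labels, because the group has characteristic two. Hence the average of any product $\prod_{v\in D}h_v(z_v)$ is the convolution of the $h_v$, evaluated at $z_D$.

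Suppose $Y\notin D$. Then $q_k[D]=q^{*|D|}(z_D)$. We have $q\ge2^{-N}|\beta_S|$ for every $S$, and $\beta_\varnothing$ is the convolution unit. Thus $q^{*|D|}\ge2^{-N|D|}|\beta_S|$ for every $S$. Together with (S.4), this gives (S.1) with $\delta=C_3/d$, where $C_3$ depends only on the design.

Suppose $Y\in D$. Then $q_k[D]=1$, and the same conclusion follows from (S.4) and $|\beta_S*\beta_\Lambda|\le1$.

Finally, $A$ is connected and $\sum_{v\in A}z_v=0$, so
$$
\langle g^i\rangle=2^{-N(|A|-1)}M^{-|A|}\,(y_A^i*\beta_\Lambda)(0).
$$
By (S.5) and Lemma 1, for all large $d$ there are two models with $\rho(P^1,P^2)\le C_2C_3/d$, $\tau^1\ge c$ and $\tau^2\le-c$, where $c>0$ does not depend on $d$. The conditional probabilities of $T$ do not depend on $d$ either, so they are at least $c$ after decreasing $c$. Letting $d\to\infty$ proves (ii). $\square$

## S3. Proof of Theorem 2 and Corollary 1

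*Proof of Theorem 2.* Sufficiency is Proposition 1. Suppose that no exchange sequence exists. Extend the forest to an undirected spanning tree of $A$, using edges inside $A$, and root the tree at $Y$. Let $A_v$ be the subtree with top vertex $v$.

Call two subsets of $A_v$ equivalent if one can be turned into the other by adding and removing pieces contained in $A_v$. The class of $I\subseteq A_v$ is determined by whether $v\in I$ and by the classes of $I\cap A_u$ for the vertices $u$ immediately below $v$.

Label the tree edge above $v$ by these classes. Give each edge outside the tree a single label, and put $q_v=1$. Given the labels below $v$, compute the class at $v$, taking $v\notin I$ if $i=1$ and $v\in I$ if $i=2$. For $v\ne Y$, let $g_v^i$ be the indicator that the label above $v$ equals this class. Let $g_Y^i$ be $1$ if the class at $Y$ is that of $\varnothing$, and $-1$ otherwise.

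A piece $D$ is connected in the tree, and its hidden edges are exactly the tree edges inside it. Let $w$ be its top vertex. Then $g_k^i[D]$ is a positive constant, common to both values of $i$, times the indicator or sign given by the class computed at $w$. The two computations differ by adding $D\subseteq A_w$, so they give the same class. Hence (S.1) holds with $\delta=0$.

Since $A$ is not equivalent to $\varnothing$, we have $\langle g^1\rangle>0>\langle g^2\rangle$. Lemma 1 gives two models with identical study laws and effects of opposite signs. $\square$

*Proof of Corollary 1.* The design is tree-like. A study that records $S_{j_1},\dots,S_{j_r}$, with $j_1<\dots<j_r$, has the pieces $\{X\}$ and $\{S_{j_l+1},\dots,S_{j_{l+1}}\}$ for $l<r$.

Its remaining block is $\{U,S_1,\dots,S_{j_1}\}$. This is a piece in a trial. It is not a piece in an observational study, because $T$ has the child $S_1$ and is joined to $U$ by a hidden edge, so $T$ cannot be deleted.

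Put $I(0)=\{X\}$ and $I(j)=\{X,U,S_1,\dots,S_j\}$ for $j\ge1$. If $i$ and $j$ are joined, then $I(i)$ can be turned into $I(j)$ by adding or removing pieces. A path from $0$ to $m+1$ therefore gives an exchange sequence.

Conversely, call $j\in\{0,\dots,m+1\}$ a boundary index of $I$ if exactly one of $S_j,S_{j+1}$ belongs to $I$. Here $S_0$ and $S_{m+2}$ never belong to $I$. Each step changes the status of two joined indices or of none. So the number of boundary indices in the component of $0$ stays even. The boundary of $A$ is $\{0,m+1\}$, so an exchange sequence forces $m+1$ to lie in that component. Now apply Theorem 2. $\square$

## S4. Proofs for Example 2 and Corollary 2

*Proof for Example 2.* The pieces are $\{Y\}$, the sets $\{U_j\}$, and one arc for each listed interval $B$. This arc consists of the surrogates with index outside $B$ and the $U_j$ lying between them.

Fix $t,s_1,\dots,s_6$, and define matrices by
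$$
M_j(u_{j-1},u_j)=p(s_j\mid t,u_{j-1},u_j)\,p(u_j).
$$
Write $M_{561}$ for $M_5M_6M_1$, and so on. With $W=M_{123456}$, we have $\mathrm{pr}\{S(t)=s\}=\operatorname{tr}W$. Now
$$
W^2=M_{1234}\,M_{561}\,M_{23456},\qquad W^3=M_{12345}\,M_{6123}\,M_{45612}\,M_{3456}.
$$
Each factor is the function $Q_k$ of an arc multiplied by some $p(u_j)$. By Section S1, it is determined by the study laws. These laws therefore determine $W^l$ for all $l\ge2$.

The traces of these powers determine the nonzero eigenvalues of $W$ with their multiplicities, and hence $\operatorname{tr}W$. The first study gives $p_Y$. Thus $\tau$ is identified.

To see that no exchange sequence exists, track the indices of the surrogates in the current set. A step that changes them adds or removes the complement of a listed interval. Let
$$
\mathcal E=\bigl\{\varnothing,\{2\},\{5\},\{2,3\},\{2,4\}\bigr\},
$$
and let $\mathcal O$ consist of the seven listed intervals together with $\{4\}$ and $\{3,4\}$. By inspection, if a listed interval $B$ contains a member $E$ of one of these families, then $B\setminus E$ belongs to the other. No member of either family contains the complement of a listed interval.

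Every reachable index set therefore lies in $\mathcal E$ or has its complement in $\mathcal O$. The full set $\{1,\dots,6\}$ does neither. By Theorem 1, $\tau$ is not stably identified. $\square$

*Proof of Corollary 2.* By the multiplicative Chernoff bound and a union bound, with probability at least $1-\alpha$ every empirical probability is within a factor $1\pm r_n/2$ of its expectation. On this event $\rho(\hat P,\tilde P)\le r_n$, so $\rho(\hat P,P)\le\delta+r_n$.

The laws of the fitted model are then within $\delta+r_n+1/n$ of $\hat P$, and hence within $2\delta+2r_n+1/n$ of $P$. Proposition 1 gives the result. $\square$
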